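\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Distortions Multiply in Unions of Almost Euclidean Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a metric space embeds into Euclidean space when it is a union of pieces that each embed well. For two pieces with distortions $D_1$ and $D_2$, Makarychev and Makarychev proved that distortion $O(D_1D_2)$ suffices, and conjectured that this is tight when $D_1=D_2$. The known lower bound was of order $\max(D_1,D_2)$. We prove the conjecture: the worst-case distortion is $\Theta(D_1D_2)$ for all $D_1$ and $D_2$, and $\Theta_k(D_1\cdots D_k)$ for $k$ pieces. We also determine the growth in the number of pieces. For $k$ pieces of distortion $D\ge2$, the worst-case distortion is $\binom{k+D}{k}^{\Theta(1)}$, which is $k^{\Theta(D)}$ for fixed $D$. Even pieces of distortion $1+\eps$ can force distortion $k^{\Omega(\eps)}$, where the previous lower bound was $\Omega(\log k)$. Hence Bourgain's theorem does not extend from points to almost Euclidean sets.
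\end{abstract}

\section{Introduction}

Suppose that a collection of records has been assembled from $k$ sources, and that a single metric measures the dissimilarity of any two records. Each source has already found Euclidean coordinates for its own records, which reproduce their distances up to a factor of $D$. An analyst would like Euclidean coordinates for the whole collection. She knows nothing about the distances between sources except that they obey the triangle inequality. How much distortion must she accept?

Two cases are well known. If every source holds one record, the answer is $\Theta(\log k)$, by Bourgain's theorem and the matching bound for expanders \cite{Bou85,LLR95}. If there are two sources, the answer does not depend on the number of records: Makarychev and Makarychev \cite{MM16}, answering a question of Naor, showed that a union of two pieces with distortions $D_1$ and $D_2$ has distortion $O(D_1D_2)$. They asked for the true dependence on $D_1$ and $D_2$. For $D_1=D_2=D$ they knew only that it lies between $\Omega(D)$ and $O(D^2)$, and they conjectured $\Theta(D^2)$ \cite[Question 3]{MM16}.

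For many pieces the gap has been wider. Iterating the two-piece theorem gives a bound exponential in $k$. Chakarov, Mahabadi, Makarychev, and Vakilian \cite{CMMV26} recently improved this to $O(D\,k^{D-1+\pi/D}\log k)$, and obtained $O(\log k)$ under a strengthened isometry assumption on the pieces. As far as we know, the best lower bound was $\Omega(D+\log k)$. This left open whether the distortions of the pieces ever compound, and whether polynomial growth in $k$ can occur.

In this paper, we show that both happen. We prove the conjecture of Makarychev and Makarychev, and answer their question up to a constant factor for all $D_1$ and $D_2$. For $k$ pieces of distortion $D\ge2$, we determine the logarithm of the worst-case distortion up to a universal constant factor, for all $k$ and $D$ at once. In particular the exponent of $k$ must grow linearly in $D$, as it does in \cite{CMMV26}. Polynomial growth begins as soon as $D$ exceeds $1$. Our lower bounds say nothing about the case $D=1$.

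\subsection{Our Techniques}

Our upper bound uses an idea that appears in the work of Huang and Roth \cite{HR14} on private distance queries. They build an embedding from one distinguished set, the queries, and use the distance to that set as an extra coordinate. The result preserves every distance with an endpoint in the set. Applied to each piece of a union in turn, this idea reduces our problem to a \emph{one-sided} one: find a map that is Lipschitz on the whole space and does not contract one given piece. We determine the cost of such maps, since our lower bounds hold for them too.

For a hard instance, it is enough to surround one copy of $\R^n$ by other points that force every Lipschitz map to shrink it. A single factor $\lambda$ can be forced by a classical device. We place the copy, as a subspace in general position, in a normed space in which steps along the coordinate axes are $\lambda$ times cheaper than their Euclidean length. A Lipschitz map has small partial derivatives there, so it has a small derivative along the subspace.

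To repeat this, we keep only a fine grid of axis-parallel lines and take a Euclidean product of many such grids. The product is locally a Euclidean space of high dimension, so its cells can be shrunk again in the same way. Done naively, this multiplies the distortion of every piece as well. We therefore cut each grid edge into segments of several \emph{types}, and give each piece a type in whose shrinking it takes no part. The embedding of that piece is built one coordinate at a time from a piecewise linear function. It stretches the piece's own type enough to pay for the whole edge, and it is an isometry on the other types. The next level thus starts from an isometry, and nothing accumulates inside a piece. In the union every type is shrunk, and the losses multiply. Each level uses up only a fraction of the pieces, which permits about $D\log k$ levels.

\subsection{Related Work}

Union problems belong to the study of local-to-global properties of metrics \cite{ALNRRV12,CMM10}. They have also been considered for embeddings into $L_1$ \cite{OR21} and for other metric properties \cite{KK26}. Embeddings that preserve the distances from a distinguished set are now called terminal embeddings \cite{EFN17}.

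The closest work is \cite{MM16,CMMV26}. Both papers construct one Lipschitz map for each piece and then combine the maps. Our upper bound in Section~\ref{sec:upper} follows their arguments, and we include it to have a bound that is uniform in $k$ and $D$. The new content of this paper is the lower bounds. For isometric pieces, \cite{MM16} proves a lower bound of $3$ when $k=2$, and \cite{CMMV26} proves upper bounds of $3.997$ when $k=2$ and $O(k^{1.128}\log k)$ in general.

The use of a badly complemented Euclidean subspace to obstruct Lipschitz maps goes back to Lindenstrauss \cite{Lin64} and to Johnson and Lindenstrauss \cite{JL84}. Chakarov et al.\ use it to show that the Lipschitz extension constant of one of $k$ isometric pieces can be $\Omega(\sqrt{\log k})$. One level of our construction is of this kind. What we add is a way to stack levels while keeping every piece nearly Euclidean. One of our two subspaces comes from the uncertainty principle of Donoho and Stark \cite{DS89}.

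\section{Preliminaries}

\subsection{Model}

We write $|\cdot|$ for the norm of any Euclidean or Hilbert space, and $\|\cdot\|_1$ for the $\ell_1$ norm. The \emph{Euclidean distortion} $c_2(X)$ of a metric space $(X,d)$ is the infimum of the $\Delta$ for which some $F:X\to\ell_2$ satisfies $d(x,y)/\Delta\le|F(x)-F(y)|\le d(x,y)$ for all $x,y$. The \emph{$\ell_2$-product} of metric spaces carries the metric $(\sum_a d_a(x_a,y_a)^2)^{1/2}$.

\begin{definition}[Union Distortion]
For $D_1,\dots,D_k\ge1$, let $\calD(D_1,\dots,D_k)$ be the supremum of $c_2(X)$ over finite metric spaces $X=A_1\cup\dots\cup A_k$ with $c_2(A_i)\le D_i$ for every $i$. We write $\calD_k(D)$ when all the $D_i$ equal $D$.
\end{definition}

The pieces $A_i$ may overlap. Our bounds are expressed through
$$P_k(x)=\binom{k+x}{k}=\prod_{r=1}^k\Big(1+\frac xr\Big),\qquad P_0(x)=1 \enspace.$$
For fixed $x$ this is $\Theta(k^x)$. We have $P_k(1)=k+1$, and Bernoulli's inequality gives
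\begin{equation}\label{eq:bern}
P_k(cx)\ge P_k(x)^c\qquad\text{for }0\le c\le1,\ x\ge0 \enspace.
\end{equation}

\subsection{One-Sided Embeddings}

\begin{definition}[One-Sided Distortion]
For $U\subseteq X$, let $c_2(X;U)$ be the infimum of the $\Delta\ge1$ for which some $1$-Lipschitz map $F:X\to\ell_2$ satisfies $|F(x)-F(y)|\ge d(x,y)/\Delta$ for all $x,y\in U$.
\end{definition}

Clearly $c_2(X;U)\le c_2(X)$. Lemma~\ref{lem:onesided} gives a converse for unions.

\subsection{Standard Facts}

We use four standard facts.
\begin{enumerate}
\item If $X$ is separable, then $c_2(X)$ is the supremum of $c_2(X')$ over finite $X'\subseteq X$ \cite[Lemma 2.9]{MM16}.
\item A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same Lipschitz constant \cite{Kir34}.
\item A Lipschitz map $F$ from an open subset of $\R^n$ to $\ell_2$ is differentiable almost everywhere. Its derivative $\nabla F$ obeys the fundamental theorem of calculus, integration by parts, and Lebesgue's differentiation theorem \cite{BL00}. We measure it in the Hilbert--Schmidt norm, $\|\nabla F\|_\HS^2=\sum_{a=1}^n|\partial_aF|^2$.
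\item Two metric spaces that contain isometric copies of a compact set $C$ can be glued along $C$, by giving $x$ in the first and $y$ in the second the distance $\min_{c\in C}(d(x,c)+d(c,y))$. Both embed isometrically in the result \cite[Chapter I.5]{BH99}. Countably many spaces can be glued to one space in this way.
\end{enumerate}

\section{Lower Bounds for Unions}

In this section we prove our two main results. The first concerns a fixed number of pieces.

\begin{theorem}\label{thm:product}
For all $k\ge1$ and $D_1,\dots,D_k\ge1$,
$$\frac{D_1\cdots D_k}{8^k\,k!}\le\calD(D_1,\dots,D_k)\le11^{k-1}D_1\cdots D_k \enspace.$$
In particular, $\calD(D_1,D_2)=\Theta(D_1D_2)$.
\end{theorem}

The second concerns many pieces of the same distortion.

\begin{theorem}\label{thm:many}
For all $k\ge1$ and $D>1$,
$$\calD_k(D)\ge P_k\Big(\frac{D-1}{700}\Big) \enspace.$$
Moreover, $\calD_k(1+\eps)\ge(k+1)^{\eps/23}$ for $0<\eps\le1$.
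\end{theorem}

\paragraph{Proof Overview}
Section~\ref{sec:gadgets} defines a \emph{gadget}: a union of almost Euclidean pieces on which every Lipschitz map must shrink a copy of $\R^n$ by a factor that we call the gain. Section~\ref{sec:grids} provides the normed spaces and the coordinatewise maps that we need. Section~\ref{sec:amplify} proves the main lemma, which assembles a gadget of larger gain from gadgets that use fewer pieces. Section~\ref{sec:proofs} deduces both theorems by induction.

\subsection{Gadgets}\label{sec:gadgets}

Fix $k$, and fix numbers $\alpha_i,\beta_i\ge1$ for $i\in[k]$. They are the contraction and the expansion allowed on piece $i$.

\begin{definition}[Gadget]
Let $S\subseteq[k]$. An \emph{$S$-gadget of dimension $n$ and gain $G>0$} is a separable metric space $X=A_1\cup\dots\cup A_k$ containing an isometric copy of the Euclidean space $\R^n$, called the \emph{base}. Every piece contains the base, $A_i$ equals the base for $i\notin S$, and the following hold.
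\begin{enumerate}
\item[(G1)] For each $i$ there is a map $f_i$ from $A_i$ to a Hilbert space containing $\R^n$, which is the identity on the base and satisfies
$$d(x,y)/\alpha_i\le|f_i(x)-f_i(y)|\le\beta_i\,d(x,y)\qquad\text{for all }x,y\in A_i \enspace.$$
\item[(G2)] For every open $W\subseteq X$ and every $1$-Lipschitz $F:W\to\ell_2$, the restriction of $F$ to $W\cap\R^n$ satisfies $\|\nabla F\|_\HS^2\le n/G^2$ almost everywhere.
\end{enumerate}
\end{definition}

The real line is an $\emptyset$-gadget of gain $1$. An $S$-gadget of gain $G$ is also an $S'$-gadget of gain $G'$ whenever $S'\supseteq S$ and $G'\le G$.

\begin{lemma}\label{lem:gadget}
If $X$ is a gadget of gain $G$, then $c_2(X;\R^n)\ge G$. Consequently $\calD(\alpha_1\beta_1,\dots,\alpha_k\beta_k)\ge G$.
\end{lemma}

\begin{proof}
Let $F:X\to\ell_2$ be $1$-Lipschitz and contract the base by at most $\Delta$. At every point of differentiability on the base, $|\partial_aF|\ge1/\Delta$ for all $a$. So (G2) gives $\Delta\ge G$, and hence $c_2(X)\ge G$. By (G1), $c_2(A_i)\le\alpha_i\beta_i$. The last claim follows by passing to finite subsets.
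\end{proof}

\subsection{Flat Subspaces and Grids}\label{sec:grids}

\begin{definition}[Flat Subspace]
Let $K,\lambda\ge1$. A nonzero proper subspace $E\subset\R^N$ is \emph{$(K,\lambda)$-flat} if
$$|u+v|\le K|u|+\|v\|_1/\lambda\qquad\text{whenever }u+v\in E \enspace.$$
We write $\gamma=\lambda\sqrt{\dim E/N}$ and $K'=\min(K\lambda,\,K+\sqrt2)$.
\end{definition}

We will use one family for large distortions and another for distortions close to $1$.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] For every $\lambda\ge1$ there is a $(3,\lambda)$-flat subspace with $\gamma=\lambda/\sqrt2$.
\item[(b)] For $N\ge10$, the hyperplane $\{x\in\R^N:\sum_lx_l=0\}$ is $(K,\lambda)$-flat with $K=\sqrt{1+1/N}$ and $1/\lambda=1-3/(2N)$. It has $\gamma>1+1/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\ge\lambda^4$ be a power of two, and let $H$ be an orthogonal $p\times p$ matrix with entries $\pm p^{-1/2}$. Put $E=\{(w,Hw):w\in\R^p\}\subset\R^{2p}$. If $u=(u_1,u_2)$ and $v=(v_1,v_2)$ have their sum in $E$, then $|Hv_1-v_2|=|Hu_1-u_2|\le\sqrt2|u|$. On the other hand,
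$$|Hv_1-v_2|^2=|v|^2-2\langle Hv_1,v_2\rangle\ge|v|^2-\frac{2\|v_1\|_1\|v_2\|_1}{\sqrt p}\ge|v|^2-\frac{\|v\|_1^2}{\lambda^2} \enspace.$$
Thus $|v|\le\sqrt2|u|+\|v\|_1/\lambda$, and $|u+v|\le3|u|+\|v\|_1/\lambda$.

(b) For each unit vector $x$ in the hyperplane we find $z$ with $\langle z,x\rangle=1$, $|z|\le K$, and $\max_l|z_l|\le1/\lambda$. Pairing $z$ with $x=u+v$ then proves flatness. If $\max_l|x_l|\le1/\lambda$, take $z=x$. Otherwise we may assume by symmetry that $x_1>1/\lambda$. Take $z=x-\mathbf 1/N$, where $\mathbf 1$ is the all-ones vector. Then $\langle z,x\rangle=1$ and $|z|=K$. Since $x_1=\langle x,e_1-\mathbf 1/N\rangle\le\sqrt{1-1/N}\le1-1/(2N)$, we have $0<z_1\le1/\lambda$. For $l>1$,
$$|z_l|\le\sqrt{1-\lambda^{-2}}+1/N\le\sqrt{3/N}+1/N\le1/\lambda \enspace.$$
Finally, $\gamma>\lambda(1-1/N)>1+1/(2N)$.
\end{proof}

Given a $(K,\lambda)$-flat subspace $E$, we equip $\R^N$ with the norm
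$$\|y\|=\inf\big\{|x|+K|u|+\|v\|_1/\lambda\ :\ y=x+u+v,\ x\in E\big\} \enspace.$$
It satisfies
\begin{equation}\label{eq:norm}
|y|/\lambda\le\|y\|\le K|y|,\qquad\|e_l\|=1/\lambda,\qquad\|x\|=|x|\ \text{ for }x\in E \enspace.
\end{equation}
The first two statements follow directly from the definition. For the third, if $x=x'+u+v$ with $x,x'\in E$, then $|x-x'|\le K|u|+\|v\|_1/\lambda$ by flatness.

\paragraph{Grids with Typed Segments}
Let $\Gamma\subset\R^N$ be the set of points with at most one non-integer coordinate. This is the union of the edges of the integer grid. Given $\theta_1,\dots,\theta_q>0$ with sum $1$, cut $[0,1]$ into consecutive closed intervals $I_1,\dots,I_q$ of these lengths. A \emph{segment of type $j$} is a set $p+I_je_l$ with $p\in\Z^N$ and $l\in[N]$. Put
$$s_j=1+\frac{\lambda-1}{\theta_j},\qquad\text{so that}\quad\lambda\le s_j\le\lambda/\theta_j \enspace.$$
Let $\psi_j:\R\to\R$ be continuous and piecewise linear, with $\psi_j(0)=0$, slope $s_j/\lambda$ on $I_j+\Z$, and slope $1/\lambda$ elsewhere. Since $\theta_js_j+(1-\theta_j)=\lambda$, it fixes every integer. Let $\Phi_j$ apply $\psi_j$ to each coordinate.

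As a map from $(\Gamma,\|\cdot\|)$ to Euclidean space, $\Phi_j$ multiplies distances by $s_j$ on each segment of type $j$, and it is an isometry on each other segment. Also, $|\Phi_j(y)-y|\le1$ on $\Gamma$.

\begin{lemma}\label{lem:grid}
For all $y,y'\in\Gamma$, we have $\|y-y'\|/K'\le|\Phi_j(y)-\Phi_j(y')|\le s_j\|y-y'\|$.
\end{lemma}

\begin{proof}
Let $w=y-y'$ and $u=\Phi_j(y)-\Phi_j(y')$. The numbers $u_l$ and $w_l$ have the same sign, and $|w_l|/\lambda\le|u_l|\le(s_j/\lambda)|w_l|$. By \eqref{eq:norm}, this gives $|u|\le s_j\|w\|$ and $\|w\|\le K\lambda|u|$. Moreover, $w-u$ has at most two nonzero coordinates, and $|w_l-u_l|\le\lambda|u_l|$. Therefore $\|w\|\le K|u|+\|w-u\|_1/\lambda\le(K+\sqrt2)|u|$.
\end{proof}

\subsection{Amplifying the Gain}\label{sec:amplify}

In the next lemma, $\tau(i)$ is the type that piece $i$ stretches.

\begin{lemma}[Amplification]\label{lem:amplify}
Fix a $(K,\lambda)$-flat subspace $E\subset\R^N$ and weights $\theta_1,\dots,\theta_q$ as above. Let $S\subseteq[k]$ be nonempty and let $\tau:S\to[q]$. Suppose that
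\begin{enumerate}
\item $\alpha_i>K'$ and $\beta_i>s_{\tau(i)}$ for every $i\in S$, and
\item for every $j\in[q]$ there is an $S_j$-gadget $X_j$ of gain $G_j$, where $S_j=\{i\in S:\tau(i)\ne j\}$.
\end{enumerate}
Then there is an $S$-gadget of any gain $G<\gamma\big(\sum_j\theta_j/G_j\big)^{-1}$.
\end{lemma}

Let $n_j$ be the dimension of $X_j$. By the assumption on $G$, we can choose an integer $m$ so large that
\begin{equation}\label{eq:m}
\frac{\sqrt{Nm}}{\lambda}\sum_{j=1}^q\theta_j\Big(\frac1{G_j^2}+\frac{n_j}{\theta_jm}\Big)^{1/2}\le\frac{\sqrt n}{G},\qquad\text{where }n=m\dim E \enspace.
\end{equation}
The gadget $X$ is described in Figure~\ref{fig:construction}. It depends on a parameter $\eta\in(0,1)$, which will be small.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.96\textwidth}
{\bf Building an $S$-gadget from $X_1,\dots,X_q$}

\medskip
{\bf Base:} Give $(\R^N)^m$ the norm $\|y\|=(\sum_{a=1}^m\|y_a\|^2)^{1/2}$. The base is $B=E^m$, which is isometric to $\R^n$ by \eqref{eq:norm}. Let $\Pi$ be the orthogonal projection onto $B$.

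\medskip
{\bf Layers:} For $t=1,2,\dots$ let $g_t=4^{-t}$ and $\delta_t=\eta g_t^3/(4\sqrt m)$. A \emph{cell of layer $t$} is a set $C=\delta_t(J_1\times\dots\times J_m)$, where the $J_a$ are segments, such that $g_t\le|y-\Pi y|\le2g_t$ for all $y\in C$. Let $X_0$ be the union of $B$ and all cells, with the metric of $\|\cdot\|$.

\medskip
{\bf Products:} By \eqref{eq:norm}, each cell $C$ is isometric to a box in the Euclidean space $\R^m$, and we identify the two. Axis $a$ of the box has the type of $J_a$. Split the axes of type $j$ into \emph{batches} of size $n_j$, leaving fewer than $n_j$ over. Let $Z_C$ be the $\ell_2$-product of a copy of $X_j$ for each batch of type $j$, over all $j$, and a line for each leftover axis. The product of the bases and lines is $\R^m\supset C$. Let $Z_C^i\subseteq Z_C$ be obtained by replacing each factor $X_j$ by its $i$-th piece.

\medskip
{\bf Gluing:} Let $W_C$ be the set of $x\in\bigcup_{i\in S}Z_C^i$ for which some $c\in C$ satisfies
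$$d(x,c)\le\eta\cdot\dist(c,\partial C) \enspace.$$
Then $W_C\cap\R^m=C$. Form $X$ by gluing every $W_C$ to $X_0$ along $C$.

\medskip
{\bf Pieces:} Let $A_i=X_0\cup\bigcup_C(W_C\cap Z_C^i)$ for $i\in S$, and $A_i=B$ for $i\notin S$.
\end{minipage}}
\caption{The construction for Lemma~\ref{lem:amplify}. The boundary, the interior, and distances in a cell refer to the box in $\R^m$.}\label{fig:construction}
\end{figure}

There are countably many cells, so $X$ is separable. The pieces cover $X$ by construction. Thus Lemma~\ref{lem:amplify} follows from the next two lemmas.

\begin{lemma}\label{lem:G1}
If $\eta$ is small enough, then $X$ satisfies (G1).
\end{lemma}

\begin{proof}
For $i\notin S$ we use the identity. Fix $i\in S$ and write $s=s_{\tau(i)}$. We call $|f_i(x)-f_i(y)|/d(x,y)$ the \emph{ratio} of a pair of distinct points $x,y$.

\medskip
\noindent\underline{\em Pairs in $X_0$:}
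Let $f_i$ be the identity on $B$. On layer $t$, let it send each block $y_a$ to $\delta_t\Phi_{\tau(i)}(y_a/\delta_t)$. Pairs in $B$ have ratio $1$. Pairs in one layer have ratio in $[1/K',s]$, by Lemma~\ref{lem:grid} applied to each block. If $y$ is in layer $t$ and $y'$ is in a later layer or in $B$, then $|y-y'|\ge g_t/2$, while $f_i$ moves each of the two points by at most $\delta_t\sqrt m\le\eta g_t/4$. By \eqref{eq:norm}, their ratio is in $[(1-\eta)/K,(1+\eta)\lambda]$. Since $K\le K'$ and $\lambda\le s$, every pair in $X_0$ has ratio in
\begin{equation}\label{eq:ratio}
\big[(1-\eta)/K',\ (1+\eta)s\big] \enspace.
\end{equation}

\noindent\underline{\em Pairs in one set $W_C$:}
Let $\Lambda:\R^m\to\R^m$ multiply the axes of type $\tau(i)$ by $s$ and fix the others. On the box $C$ we have $f_i=T\circ\Lambda$ for an affine isometric embedding $T:\R^m\to(\R^N)^m$, where the target has its Euclidean norm.

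Define a map $h$ on $Z_C^i$ factor by factor. On a batch of type $j\ne\tau(i)$, use the $i$-th map of the gadget $X_j$. On a batch of type $\tau(i)$, the $i$-th piece is just the base, because $i\notin S_{\tau(i)}$; there, and on the leftover axes, use $\Lambda$. Each factor has all ratios in $[1/\alpha_i,\beta_i]$, and hence so does $h$. The map $h$ takes values in $\R^m\oplus\calH_C$ for a Hilbert space $\calH_C$. It agrees with $\Lambda$ on $\R^m$, because the maps of the gadgets are the identity on their bases. We extend $f_i$ to $W_C\cap Z_C^i$ as $(T\oplus\mathrm{id})\circ h$, taking the spaces $\calH_C$ orthogonal to each other and to $(\R^N)^m$. Pairs in $W_C\cap Z_C^i$ then have ratio in $[1/\alpha_i,\beta_i]$.

\medskip
\noindent\underline{\em Other pairs:}
We first note that if $c\in C$, and $y\in X_0$ is not in the interior of $C$, then
\begin{equation}\label{eq:margin}
\dist(c,\partial C)\le\|c-y\| \enspace.
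\end{equation}
Indeed, let $C$ be in layer $t$. If $y$ is not in that layer, then $\|c-y\|\ge g_t/(2\lambda)\ge\delta_t/\lambda$, which is at least the length of any side of the box. If $y$ is in that layer, then some block $y_a\in\delta_t\Gamma$ lies outside the relative interior of $\delta_tJ_a$. So $|c_a-y_a|$ is at least the Euclidean distance from $c_a$ to the nearer endpoint of $\delta_tJ_a$. Dividing by $\lambda$ gives \eqref{eq:margin}.

For $x\in X_0$ put $c(x)=x$. For $x\in W_C\setminus C$, let $c(x)$ be a point $c$ as in the definition of $W_C$; it lies in the interior of $C$. Suppose that $x,y\in A_i$ do not lie in a common set $W_C$, and put $\rho=d(c(x),c(y))$. The interior of a cell meets no other cell, so \eqref{eq:margin} gives $d(x,c(x))\le\eta\rho$ and $d(y,c(y))\le\eta\rho$. Therefore
$$|d(x,y)-\rho|\le2\eta\rho,\qquad\Big|\,|f_i(x)-f_i(y)|-|f_i(c(x))-f_i(c(y))|\,\Big|\le2\eta\beta_i\rho \enspace.$$
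Together with \eqref{eq:ratio}, this places the ratio of $x,y$ in an interval that tends to $[1/K',s]$ as $\eta\to0$, uniformly in $x$ and $y$. Since $\alpha_i>K'$ and $\beta_i>s$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:G2}
$X$ satisfies (G2) with gain $G$.
\end{lemma}

\begin{proof}
Let $W\subseteq X$ be open and let $F:W\to\ell_2$ be $1$-Lipschitz. We bound the derivative of $F$ on the cells, average this bound over a layer, and let the layer approach the base.

\medskip
\noindent\underline{\em On a cell:}
Fix a cell $C$ and a batch of type $j$. Freeze the remaining coordinates of the box at interior values. This gives an isometric copy of $X_j$ in $Z_C$. The copy lies in $\bigcup_{i\in S}Z_C^i$, because each point of $X_j$ outside its base belongs to a piece with index in $S_j\subseteq S$. By the definition of $W_C$, the set $W\cap W_C$ contains a neighborhood, in this copy, of each of its points that lies in $W$ and in the interior of $C$. So we may apply (G2) for $X_j$. By Fubini's theorem, the squared partial derivatives of $F$ along the batch sum to at most $n_j/G_j^2$ almost everywhere on $W\cap C$. Each leftover axis contributes at most $1$.

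These derivatives are taken in the coordinates of the box. Let $\partial_aF$ denote instead the derivative along the $a$-th segment with respect to Euclidean length in $\R^N$, which is smaller by the factor $\lambda$. If $C$ has $m_j$ axes of type $j$, we have shown that
\begin{equation}\label{eq:cell}
\sum_{a\text{ of type }j}|\partial_aF|^2\le\frac1{\lambda^2}\Big(\frac{m_j}{G_j^2}+n_j\Big)\qquad\text{almost everywhere on }W\cap C \enspace.
\end{equation}

\noindent\underline{\em On a layer:}
Let $\sigma$ be a smooth probability density on $B$ with compact support in $W\cap B$. Fix a smooth probability density $\nu$ on $B^\perp$ supported where $1.2\le|z|\le1.8$, and let $\nu_t$ be its image under scaling by $g_t$. Define a density on $(\R^N)^m$ by
$$\sigma_t(y)=\sigma(\Pi y)\,\nu_t(y-\Pi y) \enspace.$$
Below, implied constants may depend on everything except $t$. The first and second derivatives of $\sigma_t$ have $L_1$ norms $O(g_t^{-1})$ and $O(g_t^{-2})$.

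Write $\delta=\delta_t$, and let $\lfloor y\rfloor$ be $y$ with every coordinate rounded down to a multiple of $\delta$. Draw $y$ from $\sigma_t$. Independently for each $a\in[m]$, draw a uniform direction $l_a\in[N]$ and a uniform $r_a\in[0,1]$. Set $\omega_a=\delta r_ae_{l_a}$ and $Y=\lfloor y\rfloor+\omega$. When $t$ is large, every product of segments of $\delta\Gamma$ within distance $O(\delta)$ of the support of $\sigma_t$ is a cell of layer $t$ contained in $W$. So $F$ is defined at all the points used below, and \eqref{eq:cell} holds at $Y$ almost surely. Axis $a$ has type $j$ at $Y$ when $r_a\in I_j$, which has probability $\theta_j$.

Define linear operators $M,M^1,\dots,M^q:(\R^N)^m\to\ell_2$ on the standard basis by
$$Me_{a,l}=\Ex\big[\partial_aF(Y)\mid l_a=l\big],\qquad M^je_{a,l}=\Ex\big[\partial_aF(Y)\mid l_a=l,\ r_a\in I_j\big] \enspace.$$
Then $M=\sum_j\theta_jM^j$. By Jensen's inequality, \eqref{eq:cell}, and $\Ex\,m_j=\theta_jm$,
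$$\|M^j\|_\HS^2\le\frac N{\theta_j}\,\Ex\sum_{a:\,r_a\in I_j}|\partial_aF(Y)|^2\le\frac{Nm}{\lambda^2}\Big(\frac1{G_j^2}+\frac{n_j}{\theta_jm}\Big) \enspace.$$
The triangle inequality and \eqref{eq:m} now give
\begin{equation}\label{eq:M}
\|M\|_\HS\le\sqrt n/G \enspace.
\end{equation}

\noindent\underline{\em On the base:}
Let $\omega'$ be $\omega$ with its $a$-th block set to zero, and write $e=e_{a,l}$. Integrating over $r_a$ and using $\lfloor y+\delta e\rfloor=\lfloor y\rfloor+\delta e$, we get
$$Me=\Ex\,\frac{F(\lfloor y\rfloor+\omega'+\delta e)-F(\lfloor y\rfloor+\omega')}{\delta}
=\int\frac{\sigma_t(y-\delta e)-\sigma_t(y)}{\delta}\ \Ex_{\omega'}F(\lfloor y\rfloor+\omega')\,dy \enspace.$$
Dropping $\omega'$ changes the last integral by $O(\delta/g_t)$. Replacing the difference quotient by $-\partial_e\sigma_t$ changes it by $O(\delta/g_t^2)$, since $F$ is bounded on bounded sets. As $\delta=O(g_t^3)$, linearity shows that for every fixed $\xi\in B$,
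$$M\xi=-\int\partial_\xi\sigma_t(y)\,F(\lfloor y\rfloor)\,dy+O(g_t) \enspace.$$
For $\xi\in B$ we have $\partial_\xi\sigma_t(y)=\partial_\xi\sigma(\Pi y)\,\nu_t(y-\Pi y)$, whose $L_1$ norm does not depend on $t$. On its support, $|F(\lfloor y\rfloor)-F(\Pi y)|=O(g_t)$. Hence, as $t\to\infty$,
$$M\xi\longrightarrow-\int_B(\partial_\xi\sigma)\,F=\int_B\sigma\,\partial_\xi F \enspace.$$
Sum the squared norms over an orthonormal basis of $B$ and apply \eqref{eq:M}. We obtain $\|\int_B\sigma\,\nabla F\|_\HS\le\sqrt n/G$, where $\nabla F$ is the derivative along $B$. Letting $\sigma$ concentrate at a Lebesgue point of $\nabla F$ proves (G2).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:product} and Theorem \ref{thm:many}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The upper bound follows by iterating the bound $7D_1D_2+2(D_1+D_2)\le11D_1D_2$ of \cite[Theorem 1.1]{MM16}.

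For the lower bound, let $\alpha_i=\min(D_i,9/2)$ and $\beta_i=D_i/\alpha_i$. By Lemma~\ref{lem:gadget}, it suffices to show that for every $S$, with $r=|S|$, there is an $S$-gadget of gain
$$G(S)=\frac1{8^r\,r!}\prod_{i\in S}D_i \enspace.$$
We use induction on $r$. The case $r=0$ is the real line. If some $i\in S$ has $D_i\le8r$, then $G(S)\le G(S\setminus\{i\})$, and we are done.

Otherwise $h=\sum_{i\in S}1/D_i<1/8$. Use one type for each $i\in S$, with $\tau(i)=i$ and $\theta_i=1/(hD_i)$. Take the subspace of Lemma~\ref{lem:flat}(a) with $\lambda=1/(5h)>1$. Then $K'\le3+\sqrt2<\alpha_i$ and $s_i\le\lambda/\theta_i=D_i/5<\beta_i$. Since $G(S\setminus\{i\})=8r\,G(S)/D_i$,
$$\gamma\Big(\sum_{i\in S}\frac{\theta_i}{G(S\setminus\{i\})}\Big)^{-1}=\frac1{5\sqrt2\,h}\cdot8h\,G(S)>G(S) \enspace.$$
Lemma~\ref{lem:amplify} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
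In each of two ranges of $D$ we choose $x>0$, and a common pair $\alpha_i=\alpha$, $\beta_i=\beta$ with $\alpha\beta\le D$. We then show by induction on $r=|S|$ that there is an $S$-gadget of gain $P_r(x)$. By Lemma~\ref{lem:gadget}, this gives $\calD_k(D)\ge P_k(x)$.

The inductive step uses $q\le r$ types of weight $1/q$, and a map $\tau$ that splits $S$ as evenly as possible. Then $r-\lceil r/q\rceil\le|S_j|<r$ for all $j$. So by Lemma~\ref{lem:amplify}, it is enough to check its first hypothesis together with
\begin{equation}\label{eq:step}
\gamma>\frac{P_r(x)}{P_{r-\lceil r/q\rceil}(x)} \enspace.
\end{equation}

\noindent\underline{\em Large distortion:}
Let $D\ge28$ and $Q=\lfloor D/14\rfloor\ge2$. Take $x=Q/8$, $\alpha=9/2$ and $\beta=2D/9$. Use $q=\min(r,Q)$ types and the subspace of Lemma~\ref{lem:flat}(a) with $\lambda=3Q/q$. Then $K'<\alpha$, $s_j\le q\lambda=3Q<\beta$, and $\gamma>2Q/q$.

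If $r\le Q$, the right side of \eqref{eq:step} is $1+x/r\le2Q/r<\gamma$. If $r>Q$, it is a product of $\lceil r/Q\rceil\le2r/Q$ factors, each at most $1+2x/r$. So it is at most $e^{4x/Q}=e^{1/2}<2<\gamma$. Finally, $Q\ge D/21$, so $x\ge D/168$.

\medskip
\noindent\underline{\em Small distortion:}
Let $D=1+\eps$ with $0<\eps\le1$, and take $x=\eps/23$. Use $q=\min(r,2)$ types and the hyperplane of Lemma~\ref{lem:flat}(b) with $N=\lceil10/\eps\rceil\le11/\eps$. Then $K'\le K\lambda$ and $s_j\le2\lambda-1\le\lambda^2$. Since
$$K\lambda^3\le\frac{1+1/(2N)}{1-9/(2N)}<1+\frac{10}N\le1+\eps \enspace,$$
we can choose $\alpha>K\lambda$ and $\beta>\lambda^2$ with $\alpha\beta\le D$. The right side of \eqref{eq:step} is a product of $\lceil r/2\rceil$ factors, each at most $1+x/(\lfloor r/2\rfloor+1)$. So it is at most $e^x\le1+\eps/22\le1+1/(2N)<\gamma$.

\medskip
By \eqref{eq:bern}, the second case gives $\calD_k(1+\eps)\ge P_k(\eps/23)\ge(k+1)^{\eps/23}$. For $2<D<28$, we use $\calD_k(D)\ge\calD_k(2)\ge P_k(1/23)$ and $1/23\ge(D-1)/700$. Thus $\calD_k(D)\ge P_k((D-1)/700)$ for every $D>1$.
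\end{proof}

\section{Upper Bounds via One-Sided Embeddings}\label{sec:upper}

In this section we show that Theorem~\ref{thm:many} is tight up to a universal power whenever $D\ge2$. All spaces here are finite.

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $D\ge1$, we have $\calD_k(D)\le6\sqrt k\,D\,P_{k-1}(12D)$.
\end{theorem}

\subsection{From One Side to the Whole Space}

The first step adds the distance to a piece as a coordinate, as in \cite{HR14,MM16}.

\begin{lemma}\label{lem:onesided}
If $X=A_1\cup\dots\cup A_k$ with nonempty pieces, then $c_2(X)\le6\sqrt k\,\max_ic_2(X;A_i)$.
\end{lemma}

\begin{proof}
Let $F_i:X\to\ell_2$ be $1$-Lipschitz and contract $A_i$ by at most $\Delta\ge1$. The direct sum of the maps $F_i$ and the functions $d(\cdot,A_i)$ is $\sqrt{2k}$-Lipschitz. Let $x\in A_i$ and $y\in X$, and let $y'$ be a point of $A_i$ nearest to $y$. If $d(y,y')\ge d(x,y)/(4\Delta)$, then the coordinate $d(\cdot,A_i)$ separates $x$ and $y$ by at least that much. Otherwise,
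$$|F_i(x)-F_i(y)|\ge\frac{d(x,y')}{\Delta}-d(y,y')\ge\frac{d(x,y)}{2\Delta} \enspace.$$
So the distortion is at most $4\sqrt{2k}\,\Delta$.
\end{proof}

\begin{remark}
In \cite{HR14}, the expansion too is measured only on pairs with an endpoint in the distinguished set $U$. For that notion, distortion $O(c_2(U))$ is always attainable: send $y$ to the image of its nearest point in $U$, together with $d(y,U)$. The growth in Theorems~\ref{thm:product} and~\ref{thm:many} therefore comes from requiring the map to be Lipschitz on the other pairs.
\end{remark}

\subsection{Extending a Map to the Other Pieces}

The next lemma is the extension argument of \cite{MM16}.

\begin{lemma}\label{lem:extend}
Let $X=Y\cup U$ with $Y\ne\emptyset$ and $c_2(U)\le D$. Every $1$-Lipschitz map $f:Y\to\ell_2$ has a $6D$-Lipschitz extension to $X$.
\end{lemma}

\begin{proof}
We may assume that $U$ is disjoint from $Y$. For $u\in U$, let $p(u)$ be a nearest point of $Y$, at distance $R_u$. Scan $U$ in order of increasing $R_u$, and keep $u$ unless a kept point lies within distance $R_u$ of it. Two kept points $u,u'$ satisfy $d(u,u')\ge\max(R_u,R_{u'})$, so $f\circ p$ is $3$-Lipschitz on the kept points. By Kirszbraun's theorem, applied through an embedding of $U$, this restriction extends to a $3D$-Lipschitz map $F$ on $U$. Every $u\in U$ has a kept point $u'$ with $d(u,u')\le R_u$ and $R_{u'}\le R_u$. Hence, for $y\in Y$,
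$$|F(u)-f(y)|\le3DR_u+d(p(u'),y)\le(3D+2)R_u+d(u,y)\le6D\,d(u,y) \enspace.\qedhere$$
\end{proof}

We finish by averaging over the piece that is added last, as in \cite{CMMV26}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $i$, and a $1$-Lipschitz map $f:A_i\to\ell_2$ that contracts by at most $D$. We claim that for every set $T$ of $r$ other indices, $f$ has a $P_r(12D)$-Lipschitz extension to $A_i\cup\bigcup_{j\in T}A_j$. This is clear for $r=0$.

For $r\ge1$ and each $j\in T$, take the extension for $T\setminus\{j\}$ and extend it to $A_j$ by Lemma~\ref{lem:extend}. Average the resulting $r$ maps. Any given pair of points already lies in the domain for $T\setminus\{j\}$ for all but at most two $j$. So the average has Lipschitz constant at most $P_{r-1}(12D)\,(1+12D/r)=P_r(12D)$.

Thus $c_2(X;A_i)\le D\,P_{k-1}(12D)$, and Lemma~\ref{lem:onesided} applies.
\end{proof}

\begin{corollary}\label{cor:tight}
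For all $k\ge1$ and $D\ge2$,
$$\binom{k+D}{k}^{1/1400}\le\calD_k(D)\le\binom{k+D}{k}^{30} \enspace.$$
In particular, $\calD_k(D)=k^{\Theta(D)}$ as $k\to\infty$, with universal constants in the exponent.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:many}, from $(D-1)/700\ge D/1400$, and from \eqref{eq:bern}. For the upper bound, $P_k(12D)$ is at least $6D$ and at least $k$. So Theorem~\ref{thm:upper} and \eqref{eq:bern} give $\calD_k(D)\le P_k(12D)^{5/2}\le P_k(D)^{30}$.
\end{proof}

\section{Conclusions}

The distortions of the pieces of a union can multiply, as Makarychev and Makarychev conjectured, and with many pieces this leads to polynomial growth in their number. The obstruction is already present for one-sided embeddings of a single Euclidean subset.

We have not optimized the constants. Our finite examples come from a compactness argument, so we have no useful bound on their size. Our construction also gains nothing when the pieces are exactly Euclidean, and we do not settle that case \cite[Question 6]{MM16}. Near it, Theorem~\ref{thm:many} gives an exponent of order $\eps$ for pieces of distortion $1+\eps$, while the upper bounds discussed here have exponents greater than $1$. We expect the lower bound to be the truth.

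\begin{conjecture}
There is a universal constant $C$ such that, for every $0<\eps\le1$,
$$\limsup_{k\to\infty}\frac{\log\calD_k(1+\eps)}{\log k}\le C\eps \enspace.$$
\end{conjecture}

By Lemma~\ref{lem:onesided} and its sharper form in \cite{CMMV26}, the main task is to bound the one-sided distortion of a single piece.

\end{document}
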